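\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qn}{\mathbb{Q}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ps}{\mathcal{P}^{\star}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of minimax optimality for deep transfer learning under general conditional shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classifier for an unlabelled target population can be built by fitting a deep neural network to labelled source data and reweighting its output by estimated target class proportions. Under general conditional shift, Lang and Liu (2025) bounded the excess risk of this classifier and gave a minimax lower bound of the same order, up to a logarithm. We give a short, self-contained proof. The upper bound is obtained for the same estimators under the same assumptions. It rests on Markov's inequality over a finite set of networks and on a deterministic inequality involving one $k\times k$ moment matrix. Both terms of the lower bound come from one finitely supported construction. We also show that the optimality statement needs two qualifications: the classes must be uniformly separated, and a shift function fixed in advance cannot be arbitrary.
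\end{abstract}

\section{Introduction}

Labels are often plentiful in one population and missing in the population where predictions are wanted. Transfer learning connects the two through a feature of the distribution that they are assumed to share. \citet{LL} assumed that the ratios of the class-conditional densities are shared. Their main result is that a classifier based on a deep neural network (DNN) is then nearly minimax optimal. This paper proves that result by elementary means.

\subsection{Problem statement}

Let $P$ and $Q$ be the source and target laws of $(X,Y)\in[0,1]^d\times[k]$, where $[k]=\{1,\dots,k\}$ and $k\ge2$. The data $\mathcal D$ are
\[
(X_1^P,Y_1^P),\dots,(X_{n_P}^P,Y_{n_P}^P)\stackrel{i.i.d.}{\sim}P,
\qquad X_1^Q,\dots,X_{n_Q}^Q\stackrel{i.i.d.}{\sim}Q_X .
\]
The two samples may depend on each other unless we say otherwise.

\begin{assumption}[General conditional shift, GCS]\label{a:gcs}
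There is a function $h$ such that $dQ_{X|Y=l}=h\,dP_{X|Y=l}$ for every $l\in[k]$.
\end{assumption}

Label shift is the case $h\equiv1$. A classifier $f$ is judged by its excess risk
\[
\mathcal E_Q(f)=Q\{Y\ne f(X)\}-\inf_{f'}Q\{Y\ne f'(X)\}.
\]

\subsection{Our contributions}

Our Theorems 1--4 and Corollary 1 are numbered as their counterparts in \citet{LL}.

\begin{enumerate}
\item We prove the excess-risk bound (Theorem \ref{t:risk}) and the two concentration bounds behind it at full strength. The central step, Lemma \ref{l:transfer}, bounds the error of the estimated class proportions by the error of one moment matrix. It is deterministic. It needs no preliminary consistency result, score equation or control of an empirical eigenvalue, and it applies to maximizers on the boundary of the simplex.

\item Beyond Taylor's theorem, we use only the inequalities of Markov, H\"older, Hoeffding and Pinsker. There is no chaining or peeling, and the facts needed about networks are proved here. For independent samples, the condition linking the network size to $n_Q$ turns out to be unnecessary.

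\item One construction gives both terms of the lower bound (Theorem \ref{t:lower}). It covers the model with $h$ unspecified, and the model with $h$ fixed under a mild condition. An example shows that the bound fails for some fixed $h$. The construction also shows that the minimax risk does not tend to zero unless the eigenvalue $c_\lambda$ entering the upper bound is bounded below. We therefore prove the lower bound under that restriction as well, so that the two bounds concern the same class.
\end{enumerate}

\subsection{Related works}

The model, the estimators and the rates are those of \citet{LL}. Their proofs are in a separate supplement that we have not seen, so we cannot compare the arguments step by step. We know of no other proof of their theorem. For two classes, GCS is the invariant density ratio assumption of \citet{Tasche}.

Likelihood estimation of target class proportions goes back to \citet{Saerens}. The analysis closest to ours is that of \citet{Garg} under label shift. They also use the curvature of the likelihood, but treat sampling and calibration errors separately, through an intermediate population maximizer. \citet{Lecestre} obtains deviation bounds from the theory of $\rho$-estimators. \citet{Maity} determine the minimax excess risk under label shift for H\"older densities, and they impose a separation condition for this purpose.

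Bounding a likelihood ratio through the Hellinger affinity and Markov's inequality is classical \citep{WS,Zhang}. \citet{YT} analyse DNN logistic regression in Hellinger distance using bracketing entropy. Our lower bound uses Assouad's method, as in \citet{AT}.

The network lemma assembles known devices. These are sawtooth squaring \citep{Y17}, its fixed-depth form \citep{PV}, the spike functions of \citet{Y18}, the retrieval of Taylor coefficients before multiplication \citep{Lu}, and the exchange of weight size for depth \citep{El}. The counting of sparse networks and the handling of compositions, in both the upper and the lower bound, follow \citet{SH}. Sharper approximation results for fully connected networks are given by \citet{Nagler}.

\subsection{Organization}

Section \ref{s:set} describes the model and Section \ref{s:method} the classifier. Section \ref{s:theory} states the results, and Section \ref{s:disc} comments on them. All proofs are in the supplementary material at the end of this paper.

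\section{Identifiability and nonparametric classification}\label{s:set}

\subsection{Notation}

Write $\pi_{P,l}=P(Y=l)$ and $\eta_{P,l}(x)=P(Y=l\mid X=x)$, and likewise for $Q$. The vectors $\pi_P,\eta_P,\pi_Q,\eta_Q$ contain all $k$ coordinates. We use $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell_1$ norm, and $\|\cdot\|_\infty$ for the largest absolute entry of a vector or matrix, or the supremum norm of a function. The vector of ones is $\one$, and $e_l$ is the $l$th unit vector. The expectations $\E_P$ and $\E_Q$ are over a new observation, with the data held fixed. The average over the target sample is $\Qn$. Finally, $d_P^2(f,g)=\E_P\|f(X)-g(X)\|^2$.

\subsection{Identifiability}

\begin{assumption}\label{a:id}
The class-conditional laws in both domains are nondegenerate, and may be continuous or discrete. The laws $P_{X|Y=l}$, $l\in[k]$, are linearly independent. Every $\pi_{Q,l}$ is positive.
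\end{assumption}

Put $u_l=\eta_{P,l}/\pi_{P,l}$ and $z=u/(\pi_Q^\top u)$. Bayes' formula gives $dP_{X|Y=l}=u_l\,dP_X$. Under GCS it follows that $dQ_X=h\,\pi_Q^\top u\,dP_X$ and $dQ_{X|Y=l}=z_l\,dQ_X$. Hence
\begin{equation}\label{e:z}
\pi_Q^\top z=1,\qquad \E_Qz=\one,\qquad \eta_{Q,l}=\pi_{Q,l}z_l .
\end{equation}
The upper bound uses GCS only through \eqref{e:z}.

As in \citet{LL}, let $c_\lambda\in[0,1]$ be the least eigenvalue of the matrix
\[
\Big(\E_Q\frac{(u_j-u_k)(u_l-u_k)}{(\one^\top u)^2}\Big)_{j,l<k}.
\]
It is positive exactly when the laws $Q_{X|Y=l}$ are linearly independent, as they are under Assumption \ref{a:id} if $h>0$. The constants in the upper bounds, theirs and ours, depend on $c_\lambda$, which is understood to be positive. Since $\pi_Q^\top u\le\one^\top u$,
\begin{equation}\label{e:curv}
\E_Q(v^\top z)^2\ge \E_Q\frac{(v^\top u)^2}{(\one^\top u)^2}
\ge c_\lambda\sum_{l<k}v_l^2\ge\frac{c_\lambda}{4k}\|v\|_1^2
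\qquad\text{whenever }\one^\top v=0.
\end{equation}

\subsection{Nonparametric setting for classification}

The H\"older norm of order $\beta>0$ of a function $g$ on a cube is
\[
\sum_{|\alpha|\le \underline\beta}\|\partial^\alpha g\|_\infty+
\sum_{|\alpha|=\underline\beta}\sup_{x\ne y}
\frac{|\partial^\alpha g(x)-\partial^\alpha g(y)|}{\|x-y\|_\infty^{\beta-\underline\beta}},
\qquad \underline\beta=\lceil\beta\rceil-1 .
\]

\begin{definition}[Composite smoothness class; \citealp{SH}]
Fix $q\ge0$, $M\ge1$, positive numbers $\theta_0,\dots,\theta_q$, and positive integers $\tilde k_i\le k_i$, with $k_0=d$ and $k_{q+1}=1$. The class $\mathcal G$ consists of all $g_q\circ\dots\circ g_0$, where
\[
g_i:[a_i,b_i]^{k_i}\to[a_{i+1},b_{i+1}]^{k_{i+1}},\qquad [a_0,b_0]=[0,1],\qquad |a_i|,|b_i|\le M,
\]
and each component of $g_i$ is a function of $\tilde k_i$ coordinates with H\"older norm of order $\theta_i$ at most $M$.
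\end{definition}

Let
\[
\tilde\theta_i=\theta_i\prod_{j>i}(\theta_j\wedge1),\qquad
\gamma_{n_P}=\max_{0\le i\le q}n_P^{-\tilde\theta_i/(2\tilde\theta_i+\tilde k_i)},
\]
and let $i^\star$ minimize $\tilde\theta_i/(2\tilde\theta_i+\tilde k_i)$. Note that $n_P\gamma_{n_P}^2$ is a positive power of $n_P$. For $\phi=(\phi_1,\dots,\phi_{k-1})$, set $\phi_k=0$ and $\eta^\phi_l=e^{\phi_l}/\sum_{j\le k}e^{\phi_j}$.

\begin{assumption}\label{a:model}
(i) Assumption \ref{a:gcs} holds. (ii) $\eta_P=\eta^{\phi^0}$ for some $\phi^0\in\mathcal G^{k-1}$. (iii) $dQ_X/dP_X\le\tilde c$, where $\tilde c>1$. (iv) Assumption \ref{a:id} holds.
\end{assumption}

For given $h$, $\mathcal G$ and $\tilde c$, let $\Ps$ be the class of pairs $(P,Q)$ satisfying Assumption \ref{a:model}. Let $\Ps(c_0)$ be its subclass on which $c_\lambda\ge c_0$.

\section{Classification with deep transfer learning}\label{s:method}

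We recall the three steps of the procedure of \citet{LL}.

\subsection{DNN estimator for $\eta_P$}

Let $\sigma(y)=y\vee0$. A network with $K$ hidden layers of widths $p_1,\dots,p_K$ maps $x^{(0)}\in[0,1]^d$ to the scalar $W_Kx^{(K)}$, where $x^{(j+1)}=\sigma(W_jx^{(j)}+\mu_j)$. Let $\mathcal F$ consist of the networks that are bounded by $D$ and have at most $s$ nonzero parameters, all in $[-1,1]$. Define
\[
\hat\phi\in\argmax_{\phi\in\mathcal F^{k-1}}\sum_{i=1}^{n_P}\log\eta^\phi_{Y_i^P}(X_i^P),
\qquad \hat\eta_P=\eta^{\hat\phi}.
\]

\subsection{Pseudo maximum likelihood estimator of $\pi_Q$}

Let $\hat\pi_P$ be the vector of source label frequencies, and put $\hat u_l=\hat\eta_{P,l}/\hat\pi_{P,l}$. Define
\[
\hat\pi_Q\in\argmax_{p\ge0,\ \one^\top p=1}\Qn\log(p^\top\hat u).
\]

\subsection{The classifier}

The classifier is $\hat f(x)\in\argmax_l\hat\pi_{Q,l}\hat u_l(x)$. If some label is missing from the source sample, $\hat\pi_Q$ and $\hat f$ may be chosen arbitrarily.

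\section{Asymptotics}\label{s:theory}

\subsection{Concentration bounds for $\hat\eta_P$ and $\hat\pi_Q$}

The architecture is subject to the conditions of \citet{LL}.

\begin{assumption}\label{a:net}
(i) $D\ge M$. (ii) $\sum_{i=0}^q\log_2(4\tilde k_i\vee4\theta_i)\log_2n_P\le K\lesssim\log n_P$. (iii) $n_P\gamma_{n_P}^2\lesssim\min_jp_j\le\max_jp_j\le n_P$. (iv) $s\asymp n_P\gamma_{n_P}^2\log n_P$.
\end{assumption}

Below, how large the sample sizes must be depends on neither $\varepsilon$ nor the particular pair $(P,Q)$. The letter $C$ denotes constants that depend only on $\tilde c$, $D$ and $k$.

\begin{theorem}\label{t:eta}
Let Assumptions \ref{a:model}(ii) and \ref{a:net} hold, and let $n_P$ be large. For each $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,
\[
d_P(\hat\eta_P,\eta_P)\le2\sqrt{\log(e/\varepsilon)}\;\gamma_{n_P}\log^2n_P .
\]
\end{theorem}

For the target sample, either of two conditions suffices. \citet{LL} assume the first.

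\begin{assumption}\label{a:s}
Either (a) $s=o(n_Q\gamma_{n_P}+\sqrt{n_Q}\log^{-3}n_P)$, or (b) the two samples are independent.
\end{assumption}

\begin{theorem}\label{t:pi}
Let Assumptions \ref{a:model}--\ref{a:s} hold, and let $n_P,n_Q$ be large. For each $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,
\[
\|\hat\pi_Q-\pi_Q\|_1\le\frac{C}{c_\lambda}\sqrt{\log(4k^2/\varepsilon)}\,
\big(\gamma_{n_P}\log^2n_P+n_Q^{-1/2}\big).
\]
\end{theorem}

\subsection{Minimax optimality of the classifier}

\begin{theorem}\label{t:risk}
Under the conditions of Theorem \ref{t:pi}, with probability at least $1-\varepsilon$,
\[
\mathcal E_Q(\hat f)\le\frac{C}{c_\lambda}\sqrt{\log(4k^2/\varepsilon)}\,
\big(\gamma_{n_P}\log^2n_P+n_Q^{-1/2}\big).
\]
\end{theorem}

A lower bound for fixed $h$ needs a condition on $h$, although none is stated in \citet{LL}. For $h\equiv2$ the class $\Ps$ is empty. Section \ref{s:ex} gives an $h$ for which it is nonempty and the risk has parametric order.

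\begin{assumption}\label{a:h}
There are closed cubes $U_0,U_1\subset[0,1]^d$ of positive volume, with disjoint projections on the first axis, on which $0<h\le c'$ for some $c'<\tilde c$. Either $h=1$ on both, or $h<1$ on $U_0$ and $h>1$ on $U_1$.
\end{assumption}

This holds for every continuous $h$ that takes values on both sides of $1$. It also holds for $h\equiv1$, so it imposes nothing when the supremum in the minimax risk runs over $h$ as well. For a class $\mathcal Q$ of pairs, write
\[
\mathcal R(\mathcal Q)=\inf_{\mathcal A}\sup_{(P,Q)\in\mathcal Q}\E_{\mathcal D}\,\mathcal E_Q(\mathcal A(\mathcal D)),
\]
where $\mathcal A$ ranges over all maps from data to classifiers.

\begin{theorem}\label{t:lower}
Suppose that the two samples are independent, that $\tilde k_{i^\star}\le k_i$ for all $i<i^\star$, and that Assumption \ref{a:h} holds. Then, for all $n_P,n_Q\ge1$,
\begin{equation}\label{e:lowa}
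\mathcal R(\Ps)\ge\frac1{8k}\ge\frac1{16k}\big(\gamma_{n_P}+n_Q^{-1/2}\big).
\end{equation}
Moreover, there are $c_*,\zeta>0$, not depending on $n_P$ or $n_Q$, such that for $0<c_0\le c_*$,
\begin{equation}\label{e:lowb}
\mathcal R(\Ps(c_0))\ge\zeta\big(\gamma_{n_P}+n_Q^{-1/2}\big).
\end{equation}
\end{theorem}

The outer inequality in \eqref{e:lowa} is the bound stated by \citet{LL}. The middle term shows that no classifier is uniformly consistent over $\Ps$. Their optimality statement must therefore be read with $c_\lambda$ bounded below, and in that form it requires \eqref{e:lowb}.

\begin{coro}\label{c:opt}
Under the conditions of Theorems \ref{t:risk} and \ref{t:lower}, for $0<c_0\le c_*$,
\[
\gamma_{n_P}+n_Q^{-1/2}\lesssim\mathcal R(\Ps(c_0))
\le\sup_{\Ps(c_0)}\E_{\mathcal D}\,\mathcal E_Q(\hat f)
\lesssim\gamma_{n_P}\log^2n_P+n_Q^{-1/2}.
\]
\end{coro}

\section{Discussion}\label{s:disc}

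Networks enter the proof only through one good approximant and one finite approximating set. The passage to the target domain does not involve them, so Lemma \ref{l:transfer} applies equally to other estimators of $\eta_P$ that are bounded away from zero. The lower bound on $K$ is used only to make $K$ exceed a constant. If the constants may also depend on $\mathcal G$ and on those implicit in Assumption \ref{a:net}, then \eqref{e:src} below replaces $\log^2n_P$ by $\log^{3/2}n_P$ in Theorem \ref{t:eta}. For independent samples the same improvement carries over to Theorems \ref{t:pi} and \ref{t:risk}.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary material}

Throughout, $n=n_P$, $\gamma=\gamma_{n_P}$, $\eta=\eta_P$ and $\pi=\pi_Q$.

\section{Two auxiliary lemmas}

\begin{lemma}\label{l:markov}
Let $Z_1,\dots,Z_m$ be i.i.d., and let $\Psi$ be a finite set of bounded functions. With probability at least $1-e^{-t}$, every $\psi\in\Psi$ satisfies
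\[
\frac1m\sum_{i=1}^m\psi(Z_i)\le\log\E e^{\psi(Z_1)}+\frac{\log|\Psi|+t}{m}.
\]
\end{lemma}

\begin{proof}
The variable $\sum_{\psi\in\Psi}\prod_i\{e^{\psi(Z_i)}/\E e^{\psi(Z_1)}\}$ has mean $|\Psi|$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{l:net}
Under Assumption \ref{a:net}, the following hold for large $n$.

(a) Every function in $\mathcal G$ is within $O(\gamma)$ of $\mathcal F$ in supremum norm, uniformly over $\mathcal G$.

(b) There is a finite set $\mathcal N\subset\mathcal F^{k-1}$ with $H:=\log|\mathcal N|\lesssim s\log^2n$ such that every element of $\mathcal F^{k-1}$ is within $1/n$ of $\mathcal N$ in supremum norm.
\end{lemma}

Lemma \ref{l:net} is proved in Section \ref{s:net}. We also use the following consequence of the definition of $\eta^\phi$:
\begin{equation}\label{e:soft}
|\eta_l^\phi-\eta_l^{\phi'}|\le|\log\eta_l^\phi-\log\eta_l^{\phi'}|\le2\|\phi-\phi'\|_\infty .
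\end{equation}

\section{Proof of Theorem \ref{t:eta}}

Choose $\phi^*\in\mathcal F^{k-1}$ with $a:=\|\phi^*-\phi^0\|_\infty=O(\gamma)$. Write $\eta^*=\eta^{\phi^*}$ and $\kappa=(e^{2a}-1)^2=O(\gamma^2)$. For $g\in\mathcal N$ we have
\begin{align*}
\E_P(\eta^g_Y/\eta_Y)^{1/2}&=1-\tfrac12\E_P\big\|\sqrt{\eta^g}-\sqrt\eta\big\|^2\le1-\tfrac18d_P^2(\eta^g,\eta),\\
\E_P(\eta_Y/\eta_Y^*)&=1+\E_P\sum_l\eta_l^*(\eta_l/\eta_l^*-1)^2\le1+\kappa .
\end{align*}
By H\"older's inequality with exponents $3/2$ and $3$, the function $\psi_g=\frac13\log(\eta^g_Y/\eta^*_Y)$ therefore satisfies
\[
\log\E_Pe^{\psi_g}\le-\tfrac1{12}d_P^2(\eta^g,\eta)+\tfrac13\kappa .
\]
Apply Lemma \ref{l:markov} to $\{\psi_g:g\in\mathcal N\}$, and then take $g$ within $1/n$ of $\hat\phi$. The likelihood of $\hat\phi$ is at least that of $\phi^*$, so by \eqref{e:soft} the sample mean of $\psi_g$ is at least $-2/(3n)$. Thus, with probability at least $1-e^{-t}$,
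\[
d_P^2(\eta^g,\eta)\le4\kappa+(8+12H+12t)/n .
\]
Now $H/n\lesssim\gamma^2\log^3n$, $d_P(\hat\eta_P,\eta^g)\le2\sqrt k/n$ and $\gamma\ge n^{-1/2}$. For large $n$ and all $t\ge1$, it follows that
\begin{equation}\label{e:src}
d_P(\hat\eta_P,\eta)\le O(\gamma\log^{3/2}n)+\sqrt{12t/n}\le2\sqrt t\,\gamma\log^2n .
\end{equation}
Take $t=\log(e/\varepsilon)$. \qed

\section{Proofs of Theorems \ref{t:pi} and \ref{t:risk}}

Normalize $\hat u$ with the \emph{true} proportions, setting $\hat z=\hat u/(\pi^\top\hat u)$. Replacing $\hat u$ by $\hat z$ changes neither $\hat\pi_Q$ nor $\hat f$. Let $\Sigma=\E_Qzz^\top$ and $\hat\Sigma=\Qn\hat z\hat z^\top$.

\begin{lemma}\label{l:transfer}
If the coordinates of $\hat z$ lie in $(0,B]$, where $B\ge1$, then
\[
\|\hat\pi_Q-\pi\|_1\le\frac{16kB^2}{c_\lambda}\|\hat\Sigma-\Sigma\|_\infty,
\qquad
\mathcal E_Q(\hat f)\le2B\|\hat\pi_Q-\pi\|_1+2\E_Q\|\hat z(X)-z(X)\|_\infty .
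\]
\end{lemma}

\begin{proof}
Let $v=\hat\pi_Q-\pi$ and $w=\pi-v/(2B^2)$, so that $\|w\|_1\le2$. Taylor's theorem gives $\log(1+y)\le y-y^2/(2B^2)$ for $0<1+y\le B$. Since $\hat\pi_Q$ is a maximizer and $\pi^\top\hat z=1$,
\[
0\le\Qn\log(1+v^\top\hat z)\le\Qn\Big\{v^\top\hat z-\frac{(v^\top\hat z)^2}{2B^2}\Big\}=v^\top\hat\Sigma w .
\]
On the other hand, by \eqref{e:z}, \eqref{e:curv} and $\one^\top v=0$,
\[
v^\top\Sigma w=v^\top\E_Qz-\frac{\E_Q(v^\top z)^2}{2B^2}\le-\frac{c_\lambda\|v\|_1^2}{8kB^2}.
\]
Subtracting gives
\[
\frac{c_\lambda\|v\|_1^2}{8kB^2}\le v^\top(\hat\Sigma-\Sigma)w\le2\|v\|_1\|\hat\Sigma-\Sigma\|_\infty,
\]
which is the first bound.

For the second, $\hat f$ maximizes $\hat\pi_{Q,l}\hat z_l$, while $\eta_{Q,l}=\pi_lz_l$. Hence at every point
\[
\max_l\eta_{Q,l}-\eta_{Q,\hat f}\le2\max_l|\hat\pi_{Q,l}\hat z_l-\pi_lz_l|
\le2B\|v\|_1+2\max_l|\hat z_l-z_l| .
\]
The $Q_X$-integral of the left side is $\mathcal E_Q(\hat f)$.
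\end{proof}

Put $t=\log(4k^2/\varepsilon)$, $r=\sqrt t\,(\gamma\log^2n+n_Q^{-1/2})$ and $\nu=e^{-2D}/k$. All coordinates of $\eta$, $\hat\eta_P$ and $\pi_P$ are at least $\nu$. We may assume $r\le\nu/2$, since otherwise both theorems are trivial. In particular $t/n_Q\le r$. Let $R_\phi(x)=\|\eta^\phi(x)-\eta(x)\|_\infty\in[0,1]$. We use three events.

\begin{enumerate}
\item By \eqref{e:src} and Assumption \ref{a:model}(iii), $\E_QR_{\hat\phi}\le2\tilde cr$ except with probability $e^{-t}$.

\item Note that $\log\E_Qe^{R_g}\le2\E_QR_g$. Under Assumption \ref{a:s}(a), apply Lemma \ref{l:markov} to the target sample and $\{R_g:g\in\mathcal N\}$. With \eqref{e:soft} this gives, except with probability $e^{-t}$,
\[
\Qn R_{\hat\phi}\le2\E_QR_{\hat\phi}+6/n+(H+t)/n_Q .
\]
Here $H/n_Q\le r$ for large sample sizes, because $H\lesssim s\log^2n=o(n_Q\gamma\log^2n+\sqrt{n_Q})$. Under Assumption \ref{a:s}(b), condition on the source sample and apply Lemma \ref{l:markov} to $R_{\hat\phi}$ alone. This gives the same inequality without $H$.

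\item Let $B=4/\nu^2$, which bounds the coordinates of $z$. By Hoeffding's inequality, $\|\hat\pi_P-\pi_P\|_\infty\le r$ and $\|\Qn zz^\top-\Sigma\|_\infty\le B^2r$, except with probability $(2k+2k^2)e^{-2t}$.
\end{enumerate}

All three hold with probability at least $1-4k^2e^{-t}=1-\varepsilon$, and then $\hat\pi_{P,l}\ge\nu/2$ for all $l$. On $[\nu/2,1]^{2k}$, the map
\[
(a,p)\longmapsto\Big(\frac{a_l/p_l}{\sum_j\pi_ja_j/p_j}\Big)_{l\in[k]}
\]
has coordinates in $(0,B]$ and derivatives bounded in terms of $\nu$ and $k$. It sends $(\eta,\pi_P)$ to $z$ and $(\hat\eta_P,\hat\pi_P)$ to $\hat z$. Hence $\|\hat z(x)-z(x)\|_\infty\le C\{R_{\hat\phi}(x)+r\}$. Both the $\E_Q$-mean and the $\Qn$-mean of this quantity are therefore at most $Cr$. Finally,
\[
\|\hat\Sigma-\Sigma\|_\infty\le2B\,\Qn\|\hat z(X)-z(X)\|_\infty+B^2r\le Cr .
\]
Lemma \ref{l:transfer} now gives both theorems. \qed

\section{Proofs of Theorem \ref{t:lower} and Corollary \ref{c:opt}}

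Write $\tilde k=\tilde k_{i^\star}$ and $\tilde\theta=\tilde\theta_{i^\star}$. Let $x'$ denote the first $\tilde k$ coordinates of $x$.

\begin{lemma}\label{l:int}
There is $c>0$ with the following property. Take finitely many points $x_j\in[0,1]^d$ and radii $r_j\in(0,1]$ such that the open balls with centres $x_j'$ and radii $r_j$ are disjoint. If $|y_j|\le cr_j^{\tilde\theta}$ for all $j$, then some $f\in\mathcal G$ has $f(x_j)=y_j$ for all $j$.
\end{lemma}

\begin{proof}
Write $y^{\langle\beta\rangle}=\sgn(y)|y|^\beta$, and take $[a_i,b_i]=[-1,1]$ for $i\ge1$. Set
\[
g_i(x)=\begin{cases}
(x'/3,0,\dots,0),& i<i^\star,\\
(G(x'),0,\dots,0),& i=i^\star,\\
\big((e_1^\top x)^{\langle\theta_i\wedge1\rangle}/3,0,\dots,0\big),& i>i^\star .
\end{cases}
\]
The dimension condition in Theorem \ref{t:lower} makes this possible. For $i\ne i^\star$ the components have H\"older norm at most $1\le M$. The composition is $f(x)=A\,G(3^{-i^\star}x')^{\langle\beta\rangle}$, where $\beta=\tilde\theta/\theta_{i^\star}$ and $A>0$ is a constant. Fix a smooth $\varphi$ with compact support in the open unit ball and $\varphi(0)=1$, and let
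\[
G(\xi)=\sum_j(y_j/A)^{\langle1/\beta\rangle}\varphi\big((3^{i^\star}\xi-x_j')/r_j\big).
\]
Then $f(x_j)=y_j$. The $j$th coefficient is $O(c^{1/\beta}r_j^{\theta_{i^\star}})$, so each summand has H\"older norm $O(c^{1/\beta})$. The same is true of $G$, since any two points meet at most two of the supports. For small $c$ this norm is at most $1$.
\end{proof}

\noindent\emph{The construction.} In each of $U_0$ and $U_1$, place $k$ anchor points and $m$ test points. Do this so that Lemma \ref{l:int} applies with radius $r_0$ at the anchor points and $r_0m^{-1/\tilde k}$ at the test points, where $r_0>0$ does not depend on $m$. Pair each point of $U_0$ with a point of the same kind in $U_1$, and call each pair a \emph{site}.

Let $P_X$ give mass $1/(2k)$ to each anchor site and $1/(2m)$ to each test site. Divide the mass within a site so that $h$ has mean $1$ there, as Assumption \ref{a:h} allows. For $\rho,\delta\in(0,1/2]$, put
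\[
\eta_P=(1-\rho)\one/k+\rho e_l\ \text{ on anchor site }l,
\qquad w_{\pm}=\{\one\pm\delta(e_1-e_2)\}/k .
\]
Define two families, indexed by $\tau\in\{+,-\}^m$:
\begin{itemize}
\item[(S)] $\eta_P=w_{\tau_j}$ on test site $j$, and $\pi_Q=\pi_P$;
\item[(T)] $m=1$, $\eta_P=\one/k$ on the test site, and $\pi_Q=w_{\tau_1}$.
\end{itemize}
In both, set $dQ_{X|Y=l}=h\,dP_{X|Y=l}$. These are probability measures, because $\eta_P$ is constant on each site.

Recall that $dQ_X=h\,\pi_Q^\top u\,dP_X$. In (S), $\pi_Q^\top u=1$ everywhere. In (T), $\pi_P=\one/k$, and $\pi_Q^\top u$ equals $1+\tau_1\rho\delta$ on anchor site 1, $1-\tau_1\rho\delta$ on anchor site 2, and $1$ on the other sites. So in both families, test site $j$ carries a target measure of mass $1/(2m)$ that does not depend on $\tau$, and $\eta_Q=w_{\tau_j}$ there.

\medskip\noindent\emph{Membership in the model.} The source log-odds are $O(\rho)$ on the anchor sites. On the test sites they are $O(\delta)$ in (S) and zero in (T). By Lemma \ref{l:int}, there are constants $\rho_0,c_1>0$ such that Assumption \ref{a:model}(ii) holds if $\rho\le\rho_0$ and, in (S) only, $\delta\le c_1m^{-\tilde\theta/\tilde k}$. Decrease $\rho_0$ so that $\rho_0\le1/2$ and $c'(1+\rho_0)\le\tilde c$. Then Assumption \ref{a:model}(iii) holds.

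The values of $\eta_P$ on the anchor sites form the matrix $\rho I+(1-\rho)\one\one^\top/k$, whose least eigenvalue is $\rho$. As $\pi_{P,l}\le1$, the sum of $(v^\top u)^2$ over these sites is at least $\rho^2\|v\|^2$ for every $v$. This gives the linear independence in Assumption \ref{a:id}, whose other parts are clear. Each anchor site has target mass at least $1/(4k)$, and $\one^\top u\le2k$ because $\pi_{P,l}\ge1/(2k)$. Hence
\[
c_\lambda\ge\rho^2/(16k^3).
\]

\noindent\emph{The testing bound.} Exchanging two masses $a(1+y)$ and $a(1-y)$, with $0<y\le1/2$, produces Kullback--Leibler divergence $2ay\log\frac{1+y}{1-y}\le8ay^2$. Flipping one sign of $\tau$ affects only the source sample in (S), and only the target sample in (T). The divergence between the two laws of $\mathcal D$ is thus at most
\begin{equation}\label{e:kl}
2n\delta^2/m\ \text{ in (S)},\qquad 2n_Q\rho^2\delta^2\ \text{ in (T)}.
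\end{equation}
Suppose this is at most $1/2$. By Pinsker's inequality, the two laws are then within $1/2$ in total variation.

Since $w_++w_-=2\cdot\one/k$, the regrets of any label under $w_+$ and $w_-$ add up to $2\delta/k$. So the contributions of test site $j$ to the excess risk of a fixed classifier, under the two values of $\tau_j$, add up to $\delta/(km)$. For any rule $\mathcal A$, the two expected contributions add up to at least half of this. Averaging over $\tau$ and summing over $j$ gives
\begin{equation}\label{e:assouad}
\max_\tau\E_{\mathcal D}\,\mathcal E_Q(\mathcal A(\mathcal D))\ge\delta/(4k).
\end{equation}

\noindent\emph{Choice of parameters.} Each choice below makes \eqref{e:kl} at most $1/2$. Family (T) with $\rho=\rho_0\wedge n_Q^{-1/2}$ and $\delta=1/2$ gives \eqref{e:lowa}.

For \eqref{e:lowb}, take $\rho=\rho_0$ and $c_*=\rho_0^2/(16k^3)$. Use (T) with $\delta=n_Q^{-1/2}/2$. Use (S) with $m=\lceil n\gamma^2\rceil$ and $\delta=c_2\gamma$, where $c_2=\min\{1/2,\,2^{-\tilde\theta/\tilde k}c_1\}$. This is admissible because $m\le2n\gamma^2$ and $(n\gamma^2)^{-\tilde\theta/\tilde k}=\gamma$. The average of the two bounds \eqref{e:assouad} gives \eqref{e:lowb}. \qed

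\medskip
Corollary \ref{c:opt} follows from \eqref{e:lowb} and from integrating the tail bound of Theorem \ref{t:risk}, which is uniform over $\Ps(c_0)$ and over $\varepsilon$. \qed

\section{Proof of Lemma \ref{l:net}}\label{s:net}

\noindent\textbf{Part (a).} Let $N\ge2$ be an integer. Until $N$ is chosen, implicit constants depend only on $\mathcal G$. Call a ReLU network, here allowed an output bias, \emph{small} if it has $O(1)$ layers, inputs and outputs, $O(N)$ units and nonzero parameters, and parameters of size $N^{O(1)}$. Since $y=\sigma(y)-\sigma(-y)$, boundedly many small networks can be composed, run in parallel or added to give a small network. Maxima, minima and clipping to an interval are computed exactly by networks of bounded size.

\emph{Polynomials.} Let $S$ and $T$ be the piecewise linear functions on $[0,1]$ whose values at the knots $i/N$ are $(i/N)(1-i/N)$ and $i\bmod2$, respectively. Both are small networks with one hidden layer. Between the knots $i/N$ and $(i+1)/N$,
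\[
y(1-y)-S(y)=\Big(y-\frac iN\Big)\Big(\frac{i+1}N-y\Big)=N^{-2}\,T(y)\{1-T(y)\}.
\]
Iterating shows that $\sum_{j=0}^{J-1}N^{-2j}S(T^{\circ j}(y))$ is within $N^{-2J}$ of $y(1-y)$. Now use $4ab=(a+b)^2-(a-b)^2$ repeatedly. For any fixed $J$, a fixed polynomial on a fixed cube is then within $O(N^{-2J})$ of a small network.

\emph{H\"older functions.} Let $g$ be a component of $g_i$, and let $m=\lceil N^{1/\tilde k_i}\rceil$. For $\ell\in\mathbb Z^{\tilde k_i}$, put
\[
\omega_\ell(x)=\sigma\Big(1+\min\big\{0,\min_j(\ell_j-mx_j)\big\}-\max\big\{0,\max_j(\ell_j-mx_j)\big\}\Big).
\]
This is the length of the set of $y\in[0,1)$ for which $mx+y\one$ rounds down to $\ell$. Hence $\sum_\ell\omega_\ell=1$, and $\omega_\ell(x)=0$ unless $\|x-\ell/m\|_\infty<1/m$. Only $O(N)$ of these functions are nonzero on the domain of $g$, and each is a network with $O(1)$ units.

Let $\sum_\alpha c_{\ell\alpha}x^\alpha$ be the Taylor polynomial of $g$, of degree $\lceil\theta_i\rceil-1$, at the point of its domain nearest to $\ell/m$. Its coefficients are $O(1)$. By Taylor's theorem,
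\[
g(x)=\sum_\alpha x^\alpha\Big\{\sum_\ell c_{\ell\alpha}\omega_\ell(x)\Big\}+O(m^{-\theta_i}).
\]
Each sum in braces is a small network with values $O(1)$. The main term is a fixed polynomial in $x$ and these boundedly many sums. By the previous step, $g$ is within $O(N^{-\theta_i/\tilde k_i})$ of a small network.

\emph{Compositions.} Approximate every component of every $g_i$ in this way, clip it to $[a_{i+1},b_{i+1}]$, and compose. The errors $\Delta_i$ after $i$ maps satisfy $\Delta_0=0$ and
\[
\Delta_{i+1}\lesssim N^{-\theta_i/\tilde k_i}+\Delta_i^{\theta_i\wedge1}.
\]
We obtain a small network $F$ with $|F|\le M\le D$ and error $O(\max_iN^{-\tilde\theta_i/\tilde k_i})$.

\emph{Fitting into $\mathcal F$.} Arrange that $F$ has $L=O(1)$ hidden layers, the last being $(\sigma(F),\sigma(-F))$, and parameters at most $N^A$ in absolute value for an integer $A=O(1)$. Divide the weights into the $j$th hidden layer by $N^A$ and its biases by $N^{Aj}$. These parameters now lie in $[-1,1]$, and the last two values have been divided by $N^{AL}$.

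Copying a nonnegative value $N$ times and adding the copies multiplies it by $N$, using two layers and $2N$ unit weights. Do this $AL$ times for each of the two values, carry them unchanged to layer $K$, and output their difference. This needs $K$ larger than a constant, widths $O(N)$, and $O(N)+2K$ nonzero parameters. Unused units get zero parameters.

By Assumption \ref{a:net}, the network belongs to $\mathcal F$ for large $n$ if $N=\lfloor c\,n\gamma^2\rfloor$ with $c>0$ small. Since $n\gamma^2\ge n^{\tilde k_i/(2\tilde\theta_i+\tilde k_i)}$ for every $i$, its error is $O(\gamma)$.

\medskip\noindent\textbf{Part (b).} Let $V=n+d+1$. By induction, the values in layer $j$ are at most $V^j$ in absolute value. By a second induction, changing each parameter by at most $\delta$ within $[-1,1]$ changes those values by at most $j\delta V^j$.

Take $\delta=\{n(K+1)V^{K+1}\}^{-1}$, and round all parameters down to multiples of $\delta$. Networks with the same rounded parameters differ by at most $1/n$. A rounded parameter vector is specified by $s$ positions and $s$ values, so there are at most
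\[
\{(K+1)V^2(2/\delta+2)\}^s=\exp\{O(s\log^2n)\}
\]
of them. Keep one member of $\mathcal F$ for each rounded vector that occurs, and let $\mathcal N$ be the $(k-1)$-fold product of this set. \qed

\section{A fixed shift function for which the lower bound fails}\label{s:ex}

This example is not used in the proofs. Take $k=2$, $d=1$, $q=0$ and $\tilde c=1.9$. Let $h$ equal $1/4$, $3/4$ and $2$ at three points $x_1,x_2,x_3$. Consider the pair with source class-conditional masses $(0.25,0.45,0.3)$ and $(0.5,0.1,0.4)$ on these points, $\pi_P=(0.5,0.5)$ and $\pi_Q=(0.9,0.1)$. It lies in $\Ps$ once $M$ is large. Fix such an $M$, put $\nu=e^{-2M}/2$, and let $h>\tilde c/\nu$ at all other points.

Every pair in $\Ps$ has $\nu h\le h\,\pi_Q^\top u\le\tilde c$ almost surely under $P_X$, so it is supported on the three points. The identity $\E_Ph=1$ forces $P_X(\{x_3\})\ge1/5$, and hence $Q_X(\{x_3\})\ge2\nu/5$. At $x_3$ we have $\pi_Q^\top u\le0.95$ and $\pi_P^\top u=1$, so $|u_1-u_2|\ge0.05$. As $\one^\top u\le2/\nu$, the eigenvalue $c_\lambda$ is bounded below on $\Ps$.

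Now estimate $\eta_P$ by the label frequencies at the three points, truncated to $[\nu,1-\nu]$. For independent samples, its $\E_Q$-mean and $\Qn$-mean absolute errors both have expectation $O(n_P^{-1/2})$. Lemma \ref{l:transfer} then gives $\mathcal R(\Ps)=O(n_P^{-1/2}+n_Q^{-1/2})$, which is $o(\gamma_{n_P})$ when $n_Q=n_P$.

\end{document}
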